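\documentclass[abstract=true, DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sh}{\mathrm{s}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
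\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\DG}{\mathcal{D}^G(\kk)}

\title{The Hochschild homology transfer of \texorpdfstring{$A_\infty$}{A-infinity}-algebras via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Naef--Stoll proved that the Hochschild homology transfer along a dualizable module over an $A_\infty$-algebra is computed by a generalized trace, extending a formula of Bouc.
  We give a short proof of their theorem, including its equivariant form.
  We observe that the generalized trace is induced by a map of differential graded algebras, and obtain the required homotopy by differentiating a single product.
  The homotopy is explicit and needs no cofibrancy assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kk \to R$ be a map of commutative differential graded algebras (cdgas), and suppose that an $A_\infty$-algebra $S$ over $R$ acts on a dualizable $R$-module $M$.
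Taking traces of this action gives a wrong-way map of Hochschild complexes over $\kk$, the \emph{Hochschild homology transfer}.
It is defined as a zig-zag
\begin{equation} \label{eq:zigzag}
  \trf_M \colon \HH(S) \xrightarrow{\ \nu_*\ } \HH(S, E) \xleftarrow{\ \Phi_*\ } \HH(S, P) \xrightarrow{\ \ev_S\ } \HH(R)
\end{equation}
where $E = \End_R(M)$, the bimodule $P = M \otimes_R \B(R) \otimes_R M^\vee$ is the bar model for the derived tensor product of $M$ with its dual, and $\Phi \colon P \to E$ is the augmentation.

Naef--Stoll \cite{I} showed that such transfers are rational models for the fiberwise transfer in topological Hochschild homology.
In \cite{II}, they replaced the zig-zag by a chain map, which they have since used to show that the Becker--Gottlieb transfer is not functorial \cite{NS}.
Their formula depends on a \emph{derived coevaluation}, i.e.\ a cocycle $c \in P$ of degree $0$ with $\Phi(c) = \id_M$.
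From it they build a \emph{generalized trace} $\tr^c_R \colon \HH(E) \to \HH(R)$, recalled in Definition~\ref{def:gtr}.

\subsection{Main result}

This paper gives a new proof of the main theorem of \cite{II}, in the following form.

\begin{introtheorem}[see Theorem~\ref{thm:main} and Lemma~\ref{lemma:existence}] \label{intro:main}
  Let $\kk$, $R$, $S$, and $M$ be as above, with compatible actions of a group $G$, and let $c$ be a derived coevaluation fixed by $G$.
  Then $\Phi_*$ is a quasi-isomorphism, and $\trf_M$ is homotopic to
  \[ \HH(S) \xrightarrow{\ \upsilon_*\ } \HH \bigl( \End_R(M) \bigr) \xrightarrow{\ \tr^c_R\ } \HH(R) \]
  in the derived $\infty$-category of $G$-equivariant $\kk$-modules, where $\upsilon \colon S \to \End_R(M)$ is the action.
  If $G$ is trivial and $M$ is cofibrant over $R$, then such a $c$ exists.
\end{introtheorem}

This contains \cite[Theorem~4.2.5]{II}, where it is additionally assumed that $R$ and $S$ are cofibrant over $\kk$ and that $M$ is cofibrant over $R$.
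Taking $G$ trivial and $M = S$ gives \cite[Theorem~A]{II}.
We refer to \cite{II} only to match our definitions with theirs; none of its results enter the proof.

\paragraph{The proof.}
For an algebra $A$, the cone of the augmentation $\B(A) \to A$ is the algebra $A\langle t \rangle$ obtained by freely adjoining an element $t$ with $dt = 1$.
Hence the cone $C = E \oplus \sh P$ of $\Phi$ is an algebra too, namely $M \otimes_R R\langle t \rangle \otimes_R M^\vee$.
The two conditions on $c$ say exactly that $d(\sh c) = 1$ in $C$, so $c$ determines a map of differential graded algebras
\[ F \colon E\langle t \rangle \longrightarrow C, \qquad t \longmapsto \sh c. \]
The generalized trace turns out to be $F$ followed by the ordinary trace.
Now $\HH(E, P)$ is spanned by tensors $p \otimes b$ with $p \in P$ and $b \in \B(E)$, and we can form the product $\sh p \cdot F(\sh b)$ in $C$.
The Leibniz rule says that the trace of this product is, up to sign, a chain homotopy between $\ev_E$ and $\tr^c_R \circ \Phi_*$.
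Restricting along $\upsilon$ gives the theorem.

\paragraph{Relation to the original proof.}
Naef--Stoll factor $\tr^c_R$ through Hochschild complexes of non-unital monoids in bimodules, and compare it with the transfer by a diagram with fifteen vertices.
Besides $\Phi_*$, three further arrows of that diagram are shown to be quasi-isomorphisms, using a comparison lemma for the auxiliary complexes, the cofibrancy of $E$, and a filtration argument.
Here the auxiliary complexes and the diagram are replaced by the computation in Proposition~\ref{prop:homotopy}.
The only map we invert is the one already inverted in \eqref{eq:zigzag}.

\paragraph{Relation to other work.}
For algebras without differential, the formula for the transfer goes back to Bouc \cite{Bou}.
Generalized traces and explicit homotopies for them appear in Loday \cite[\S 1.2]{Lod} for matrix algebras, and in Segal \cite[\S 2.3.1]{Seg} for projective modules over a graded algebra.

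The tools we use are known as well.
The description of the bar construction via $A\langle t \rangle$ is attributed to Drinfeld by Ginzburg \cite[\S 4]{Gin}, and $C$ is the endomorphism algebra of $M$ in Drinfeld's dg quotient \cite{Dri} by the object $R$.
Cocycles like $c$ are used by Abouzaid \cite{Abo} to detect split-generation.
Gorsky--Hogancamp--Wedrich \cite[\S 5]{GHW} prove the related statement that the Hochschild complex of a dg category deformation retracts onto that of a generating subcategory.
Finally, for $M = R$ and $c = 1 \otimes 1$, our homotopy is concatenation of bar words, which is the standard homotopy between the two augmentations $\B(R) \otimes_R \B(R) \to \B(R)$; see Negron--Witherspoon \cite{NW}.
What we add is the identification of the generalized trace of \cite{II} in terms of $F$, and the resulting proof.

\section{Preliminaries}

This section sets up notation and signs.
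Everything in it is standard.

\subsection{Differential graded algebra}

\begin{convention}
  We work over $\QQ$, with cohomological gradings and the Koszul sign rule, and we fix a cdga $\kk$ with an action of a group $G$.
  All objects are dg $\kk$-modules with a compatible $G$-action, and all structure maps are $\kk$-linear and equivariant.
  On hom-complexes, $G$ acts by conjugation.
  Hochschild complexes and undecorated tensor products are formed over $\kk$.
  An \emph{algebra} is a unital dg $\kk$-algebra, and a \emph{bimodule} over it is a dg bimodule in $\kk$-modules.

  The shift symbol $\sh$ has degree $-1$.
  Thus $a \cdot \sh y = (-1)^{|a|} \sh(ay)$ and $\sh y \cdot a = \sh(ya)$ in the shift of a bimodule.
  The \emph{cone} of a chain map $g \colon Y \to Z$ is $Z \oplus \sh Y$ with $d(\sh y) = g(y) - \sh(dy)$.
\end{convention}

\begin{notation}
  For a bimodule $N$ over an algebra $A$, we write $N_\natural := N/[A, N]$ for the quotient by graded commutators.
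  We write $\DG$ for the $\infty$-category obtained from $G$-equivariant $\kk$-modules by inverting the quasi-isomorphisms.
\end{notation}

A map $g$ of graded bimodules, of any degree, preserves commutators and so induces a map $g_\natural$.
Two maps $Y \to Z$ related by an equivariant $\kk$-linear chain homotopy are homotopic in $\DG$: they are the restrictions of one map $\mathrm{Cyl}(Y) \to Z$ along two sections of the quasi-isomorphism $\mathrm{Cyl}(Y) \to Y$.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity}-algebras and their Hochschild complexes}

We recall the definitions of Getzler--Jones \cite{GJ}, in the conventions of \cite[\S 3]{II}.
An \emph{$A_\infty$-algebra} is a $\kk$-module $S$ with a differential $\mu$ on $\T(\sh S) = \bigoplus_{n \ge 0} (\sh S)^{\otimes n}$ that extends the one of $\sh S$ and makes $\T(\sh S)$ a coaugmented dg coalgebra under deconcatenation $x \mapsto \sum x' \otimes x''$.
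No unit is required.
An algebra $A$ is an $A_\infty$-algebra with $\mu_2(\sh a \otimes \sh a') = (-1)^{|a|} \sh(aa')$ and no higher operations.
An $A_\infty$-algebra over a commutative algebra $R$ is defined using $\otimes_R$; we regard it as one over $\kk$ by restriction.

A \emph{map} $\upsilon \colon S \to A$ is a map of coaugmented dg coalgebras $\hat\upsilon \colon \T(\sh S) \to \T(\sh A)$.
We write $\sh\rho$ for its component in $\sh A$.
When $A$ is an algebra, $\upsilon$ thus amounts to a map $\rho \colon \T(\sh S) \to A$ of degree $1$ with $\rho(1) = 0$ and
\[ d\rho(x) + \rho(\mu x) + \sum (-1)^{|x'|} \rho(x') \rho(x'') = 0. \]
For $A = \End_R(M)$ and $\rho(x) = \mu^M(x \otimes -)$ on non-empty words $x$, this is the equation that defines a \emph{left $S$-module} $M$ with $R$-linear structure maps $\mu^M$.
We call the resulting map $\upsilon \colon S \to \End_R(M)$ the \emph{action}.

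\begin{definition}
  Let $\upsilon \colon S \to A$ be a map from an $A_\infty$-algebra to an algebra, and $N$ an $A$-bimodule.
  The \emph{Hochschild complex} $\HH(S, N)$ is $N \otimes \T(\sh S)$ with the differential\footnote{The minus sign is required by the $A_\infty$-bimodule equations. It is present for the hom-bimodules of \cite[\S 3.5]{II}, but not in the formula printed for dg bimodules in \cite[\S 3.3]{II}.}
  \begin{equation} \label{eq:HH}
    \begin{aligned}
      d(y \otimes x) = {} & dy \otimes x + (-1)^{|y|} y \otimes \mu x \\
      & - \sum (-1)^{|y|} y \rho(x') \otimes x'' + \sum (-1)^{|x''| (|y| + |x'|)} \rho(x'') y \otimes x'.
    \end{aligned}
  \end{equation}
  The length of $x$ is the \emph{Hochschild degree}.
  Taking $\upsilon = \id_A$ defines $\HH(A, N)$ and $\HH(A) := \HH(A, A)$.
\end{definition}

\begin{observation} \label{obs:U}
  Since $\hat\upsilon$ is a map of dg coalgebras through which $\rho$ factors,
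  \[ U := \id_N \otimes \hat\upsilon \colon \HH(S, N) \longrightarrow \HH(A, N) \]
  is a chain map, natural in $N$.
  The two sums in \eqref{eq:HH} contribute a commutator to Hochschild degree $0$, so projecting to that degree is a chain map $\pr \colon \HH(S, N) \to N_\natural$.
  We have $\pr \circ U = \pr$, because $\hat\upsilon$ preserves the counit.
\end{observation}

The Hochschild complex of $S$ with coefficients in itself is $\HH(S) = \sh^{-1}(\sh S \otimes \T(\sh S))$; we will not need its differential.
The chain map that $\upsilon$ induces on it is, by definition, a change of coefficients followed by a change of algebras (cf.\ \cite[Observation~3.7.6]{II}):
\begin{equation} \label{eq:upsilon}
  \upsilon_* \colon \HH(S) \xrightarrow{\ \nu_*\ } \HH(S, A) \xrightarrow{\ U\ } \HH(A).
\end{equation}
Here $\nu_*$ sends $\sh^{-1}(x_0 \otimes x)$ to $\sum \pm \rho(x''' \otimes x_0 \otimes x') \otimes x''$, summed over all deconcatenations $x = x' \otimes x'' \otimes x'''$, with the Koszul sign of moving $x'''$ to the front.

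\subsection{The bar construction}

The \emph{two-sided bar construction} of an algebra $A$ is the bimodule $\B(A) := A \otimes \T(\sh A) \otimes A$.
Its differential is determined by $d(1 \otimes 1) = 0$ and
\[ d(1 \otimes x \otimes 1) = 1 \otimes \mu x \otimes 1 - a_1 \otimes x_{>1} \otimes 1 + (-1)^{|x_{<n}|} \, 1 \otimes x_{<n} \otimes a_n \]
for $x = \sh a_1 \otimes \dots \otimes \sh a_n$, where $x_{>1}$ and $x_{<n}$ omit the first and last factor, respectively.
The augmentation $\epsilon \colon \B(A) \to A$ is the multiplication on $A \otimes A$ and zero on the other summands.
Comparing with \eqref{eq:HH}, we see that $y \otimes x \mapsto y \otimes (1 \otimes x \otimes 1)$ identifies
\begin{equation} \label{eq:HH_bar}
  \HH(A, N) = \bigl( N \otimes_A \B(A) \bigr)_\natural \qquad \text{and} \qquad \HH(A) = \B(A)_\natural.
\end{equation}
Under this identification, $\pr = (\id \otimes \epsilon)_\natural$.

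\begin{notation}
  We write $A\langle t \rangle = A \oplus AtA \oplus AtAtA \oplus \cdots$ for the algebra obtained from $A$ by freely adjoining a $G$-fixed element $t$ of degree $-1$ with $dt = 1$.
\end{notation}

Note that $t$ graded commutes with $\kk$, but is not required to commute with $A$, even if $A$ is commutative.

\begin{lemma}[Drinfeld] \label{lemma:cone}
  As an $A$-bimodule, $A\langle t \rangle$ is the cone $A \oplus \sh\B(A)$ of $\epsilon$, via
  \[ \sh(a_0 \otimes \sh a_1 \otimes \dots \otimes \sh a_n \otimes a_{n+1}) = (-1)^{|a_0| + \dots + |a_n|} \, a_0 t a_1 t \cdots a_n t a_{n+1}. \]
  The product on $\sh\B(A)$ is concatenation: $\sh(\cdots \otimes a) \cdot \sh(a' \otimes \cdots) = \sh(\cdots \otimes (a \cdot \sh a') \otimes \cdots)$.
\end{lemma}

\begin{proof}
  The formula is an isomorphism of graded bimodules.
  Setting $\sigma(a) := (-1)^{|a|} at$, its right-hand side is $\sigma(a_0) \cdots \sigma(a_n) a_{n+1}$, and we have
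  \[ a \, \sigma(a') = (-1)^{|a|} \sigma(aa') \qquad \text{and} \qquad d\sigma(a) = a - \sigma(da). \]
  The first identity gives the product.
  Together they show that the differential of $\sh(1 \otimes x \otimes 1) = t \, \sigma(a_1) \cdots \sigma(a_n)$ is, for $n \ge 1$,
  \[ \sh(a_1 \otimes x_{>1} \otimes 1) - \sh(1 \otimes \mu x \otimes 1) - (-1)^{|x_{<n}|} \sh(1 \otimes x_{<n} \otimes a_n) = -\sh \, d(1 \otimes x \otimes 1). \]
  For $n = 0$, it is $dt = 1 = \epsilon(1 \otimes 1)$.
\end{proof}

\section{The Hochschild homology transfer}

In this section, we recall the two maps to be compared and then prove Theorem~\ref{intro:main}.

\subsection{The transfer and the generalized trace}

\begin{notation} \label{not:setup}
  From now on, $R$ is a commutative algebra, $S$ is an $A_\infty$-algebra over $R$, and $M$ is a left $S$-module that is dualizable over $R$.
  Thus, with $M^\vee := \Hom_R(M, R)$, the canonical map $N \otimes_R M^\vee \to \Hom_R(M, N)$ is an isomorphism for every $R$-module $N$.
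  We set
  \[ E := \End_R(M) = M \otimes_R M^\vee \qquad \text{and} \qquad P := M \otimes_R \B(R) \otimes_R M^\vee. \]
  We write $\upsilon \colon S \to E$ for the action, and $\Phi \colon P \to E$ for the map of $E$-bimodules induced by $\epsilon$.
  Permuting the factors cyclically and applying the evaluation $M^\vee \otimes_E M \to R$ gives a chain map
  \[ \tau \colon P_\natural \longrightarrow \B(R)_\natural = \HH(R), \qquad m \otimes b \otimes \phi \longmapsto (-1)^{|m|(|b| + |\phi|)} \, b \, \phi(m). \]
\end{notation}

\begin{construction} \label{con:transfer}
  Set $\ev_S := \tau \circ \pr \colon \HH(S, P) \to \HH(R)$, and define $\ev_E$ on $\HH(E, P)$ in the same way.
  When $\Phi_* \colon \HH(S, P) \to \HH(S, E)$ is a quasi-isomorphism, the \emph{transfer} is the map
  \[ \trf_M := \ev_S \circ \Phi_*^{-1} \circ \nu_* \colon \HH(S) \longrightarrow \HH(R) \]
  of $\DG$.
\end{construction}

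This is \cite[Construction~4.1.3]{II}.
There $\ev_S$ is written as the cyclic permutation
\[ \HH(S, P) \cong \HH \bigl( R, M^\vee \otimes \T(\sh S) \otimes M \bigr) \]
followed by the map that discards all non-empty words in $\sh S$ and evaluates $M^\vee \otimes M \to R$.
That composite is $\tau \circ \pr$.

\begin{definition}
  A \emph{derived coevaluation} is a $G$-fixed element $c \in P$ of degree $0$ such that $dc = 0$ and $\Phi(c) = 1$.
\end{definition}

\begin{lemma} \label{lemma:existence}
  If $G$ is trivial and $M$ is cofibrant over $R$, then a derived coevaluation exists.
\end{lemma}

\begin{proof}
  The map of right $R$-modules $\id \otimes \epsilon \colon M \otimes_R \B(R) \to M$ is surjective.
  Its cone $M \otimes_R R\langle t \rangle$ is acyclic, since a cocycle $z$ is the boundary of $(-1)^{|z|} zt$.
  A cofibrant module has the lifting property against surjective quasi-isomorphisms, so there is a section $c \in \Hom_R(M, M \otimes_R \B(R)) = P$.
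\end{proof}

\begin{definition} \label{def:gtr}
  Let $c = \sum_\alpha m_\alpha \otimes b_\alpha \otimes \phi_\alpha$ be a derived coevaluation, written in terms of homogeneous elements.
  The \emph{generalized trace} $\tr^c_R \colon \HH(E) \to \HH(R)$ sends $e_0 \otimes \sh e_1 \otimes \dots \otimes \sh e_n$ to the class in $\B(R)_\natural$ of
  \[ \sh^{-1} \sum_{\alpha_0, \dots, \alpha_n} (-1)^\kappa \; \sh b_{\alpha_0} \cdot \phi_{\alpha_0}(e_1 m_{\alpha_1}) \cdot \sh b_{\alpha_1} \cdot \phi_{\alpha_1}(e_2 m_{\alpha_2}) \cdots \sh b_{\alpha_n} \cdot \phi_{\alpha_n}(e_0 m_{\alpha_0}). \]
  Here the product is concatenation and, with $k_i := |e_i| + |m_{\alpha_i}|$,
  \[ \kappa := (k_0 + \dots + k_n) + k_0 \bigl( |\sh e_0| + \dots + |\sh e_n| - k_0 \bigr). \]
\end{definition}

This spells out the four arrows of \cite[Definition~4.2.4]{II}.
Starting from $\sh e_0 \otimes \dots \otimes \sh e_n$, the first inserts $c$ after each factor.
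The second moves each $\sh$ up to the next $b_{\alpha_i}$ and moves $e_0 \otimes m_{\alpha_0}$ to the far right, which produces the Koszul sign $(-1)^\kappa$.
The third evaluates, and the fourth concatenates.

\subsection{An explicit homotopy}

We fix a derived coevaluation $c$ and turn it into a map of algebras.

\begin{construction} \label{con:F}
  We equip $C := M \otimes_R R\langle t \rangle \otimes_R M^\vee$ with the product
  \[ (m \otimes w \otimes \phi) \cdot (m' \otimes w' \otimes \phi') := m \otimes w \, \phi(m') \, w' \otimes \phi'. \]
  It is associative and satisfies the Leibniz rule, since evaluation is a chain map of $R$-bimodules.
  By Lemma~\ref{lemma:cone}, we have $C = E \oplus \sh P$, where $\sh(m \otimes b \otimes \phi) = (-1)^{|m|} m \otimes \sh b \otimes \phi$, and
  \begin{equation} \label{eq:cone}
    d(\sh p) = \Phi(p) - \sh(dp) \qquad \text{for } p \in P.
  \end{equation}
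  The summand $\sh P$ is an ideal for the product, and multiplication by elements of $E$ is the given bimodule structure.
  In particular $C$ is an algebra with unit $1 \in E$.

  By \eqref{eq:cone}, we have $d(\sh c) = 1$.
  Hence there is a unique map of algebras
  \[ F \colon E\langle t \rangle \longrightarrow C \qquad \text{with} \qquad F|_E = \id_E \quad \text{and} \quad F(t) = \sh c. \]
  It is equivariant because $c$ is fixed by $G$.
  It maps $\sh\B(E)$ into $\sh P$, so we can define
  \[ f \colon \B(E) \longrightarrow P \qquad \text{by} \qquad F(\sh b) = \sh f(b). \]
  This is a chain map of $E$-bimodules, since its shift is the map $E\langle t \rangle / E \to C/E$ induced by $F$.
\end{construction}

\begin{lemma} \label{lemma:trace}
  We have $\tr^c_R = \tau \circ f_\natural$.
  In particular $\tr^c_R$ is an equivariant $\kk$-linear chain map.
\end{lemma}

\begin{proof}
  For $b = e_0 \otimes \sh e_1 \otimes \dots \otimes \sh e_n \otimes 1$, we have
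  \[ \sh f(b) = (-1)^{|e_0| + \dots + |e_n|} F(e_0 t \cdots e_n t) = \sh(e_0 c) \cdots \sh(e_n c). \]
  The $i$-th factor is $\sum_{\alpha_i} (-1)^{k_i} e_i m_{\alpha_i} \otimes \sh b_{\alpha_i} \otimes \phi_{\alpha_i}$.
  Multiplying in $C$ evaluates $\phi_{\alpha_{i-1}}$ on $e_i m_{\alpha_i}$ for $1 \le i \le n$ and concatenates.
  Then $\tau$ moves $e_0 m_{\alpha_0}$ to the far right, with the Koszul sign, and evaluates $\phi_{\alpha_n}$ on it.
  The result is the formula of Definition~\ref{def:gtr}.
\end{proof}

\begin{proposition} \label{prop:homotopy}
  Define a map of graded $E$-bimodules $H \colon P \otimes_E \B(E) \to P$ of degree $-1$ by
  \[ \sh H(p \otimes b) := (-1)^{|p|} \, \sh p \cdot F(\sh b). \]
  Then the equivariant $\kk$-linear map $h := \tau \circ H_\natural \colon \HH(E, P) \to \HH(R)$ satisfies
  \[ dh + hd = \ev_E - \tr^c_R \circ \Phi_*. \]
\end{proposition}

\begin{proof}
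  Up to shifts, $H$ is $\id \otimes F$ followed by the multiplication $\sh P \otimes_E \sh P \to \sh P$.
  So it is a well-defined equivariant bimodule map.
  We apply the differential of $C$ to its defining equation.
  By \eqref{eq:cone}, the left-hand side becomes $\Phi H(p \otimes b) - \sh \, dH(p \otimes b)$.
  By the Leibniz rule, the right-hand side becomes
  \begin{align*}
    & (-1)^{|p|} \bigl( \Phi(p) - \sh(dp) \bigr) \cdot F(\sh b) - \sh p \cdot F \bigl( \epsilon(b) - \sh(db) \bigr) \\
    & \qquad = \sh \Bigl( \Phi(p) f(b) + H(dp \otimes b) - p \, \epsilon(b) + (-1)^{|p|} H(p \otimes db) \Bigr).
  \end{align*}
  Comparing the components in $\sh P$ and using that $f$ is $E$-linear, we obtain
  \[ (dH + Hd)(p \otimes b) = p \, \epsilon(b) - f \bigl( \Phi(p) \, b \bigr). \]
  Modulo commutators, this reads $dH_\natural + H_\natural d = \pr - f_\natural \circ \Phi_*$, by \eqref{eq:HH_bar}.
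  Now apply $\tau$ and use Lemma~\ref{lemma:trace}.
\end{proof}

The main result follows by restricting this homotopy to $S$.

\begin{theorem} \label{thm:main}
  In the situation of Notation~\ref{not:setup}, let $c$ be a derived coevaluation.
  Then $\Phi_* \colon \HH(S, P) \to \HH(S, E)$ is a quasi-isomorphism, and $\trf_M \simeq \tr^c_R \circ \upsilon_*$ in $\DG$.
\end{theorem}

\begin{proof}
  By \eqref{eq:cone}, the cone of $\Phi_*$ is $\HH(S, C)$.
  Its increasing filtration by Hochschild degree is exhaustive, with graded pieces $C \otimes (\sh S)^{\otimes n}$ for $n \ge 0$.
  Since $d(\sh c) = 1$, left multiplication by $\sh c$ contracts each of them.
  Hence $\Phi_*$ is a quasi-isomorphism.

  By Observation~\ref{obs:U}, we have $\ev_E \circ U = \ev_S$ and $\Phi_* \circ U = U \circ \Phi_*$.
  So Proposition~\ref{prop:homotopy} shows that $h \circ U$ is an equivariant $\kk$-linear chain homotopy between $\ev_S$ and $\tr^c_R \circ U \circ \Phi_*$.
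  Using \eqref{eq:upsilon}, we conclude that
  \[ \trf_M = \ev_S \circ \Phi_*^{-1} \circ \nu_* \simeq \tr^c_R \circ U \circ \nu_* = \tr^c_R \circ \upsilon_*. \qedhere \]
\end{proof}

\begin{remark}
  The proof uses neither the commutativity of $R$ nor that we work over $\QQ$.
  It applies to any algebra $R$, any right $R$-module $M$ for which $M \otimes_R M^\vee \to \End_R(M)$ is an isomorphism, and any map $S \to \End_R(M)$ of $A_\infty$-algebras over $\kk$.
  Cofibrancy of $R$ and $S$ over $\kk$ remains relevant for a different purpose: it ensures that the complexes above compute derived Hochschild homology.
\end{remark}

\subsubsection*{Hochschild degree zero}

The applications in \cite{II} rely on a companion statement, \cite[Theorem~4.2.7]{II}, in which no $G$-fixed $c$ is required.
Its proof there is already short, and we include that argument for completeness.
Note that $R_\natural = R$, since $R$ is commutative.

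\begin{proposition}[Naef--Stoll]
  In the situation of Notation~\ref{not:setup}, assume that $M$ is cofibrant over $R$.
  Then $\pr \circ \trf_M \colon \HH(S) \to R$ is homotopic in $\DG$ to
  \[ \sh^{-1}(x_0 \otimes \dots \otimes x_n) \longmapsto \sum_{i=0}^n \pm \tr_R \bigl( \mu^M(x_i \otimes \dots \otimes x_n \otimes x_0 \otimes \dots \otimes x_{i-1} \otimes -) \bigr) \]
  where $\tr_R \colon E_\natural \to R$ is the ordinary trace and $\pm$ is the Koszul sign of the rotation.
\end{proposition}

\begin{proof}
  Lemma~\ref{lemma:existence} and Theorem~\ref{thm:main}, applied to the trivial group, show that $\Phi_*$ is a quasi-isomorphism.
  By the definition of $\tau$, we have $\pr \circ \tau = \tr_R \circ \Phi_\natural$, and so $\pr \circ \ev_S = \tr_R \circ \pr \circ \Phi_*$.
  Hence $\pr \circ \trf_M \simeq \tr_R \circ \pr \circ \nu_*$, which is the displayed map.
\end{proof}

\end{document}
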